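\documentclass[aps,preprint,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{The totally asymmetric exclusion process with generalized update on a ring and on an open segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the discrete-time totally asymmetric exclusion process with generalized update on finite lattices. On a ring we obtain the Green function for arbitrary initial conditions as a contour integral of a determinant. The known solution on the infinite lattice is a special case. On a segment of $L$ sites coupled to two reservoirs, we let the generalized update act on particles and on holes in turn. The joint distribution of the configuration and the integrated current is then a contour integral of the square root of an explicit determinant of order $L+2$. This holds for any initial configuration and for both repulsive and attractive interaction. The family contains the open process with parallel update and, as a limit, the recently solved open process in continuous time.
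\end{abstract}
\maketitle

\section{Introduction}

The totally asymmetric simple exclusion process (TASEP) is one of the few many-particle systems whose relaxation from an arbitrary state can be followed exactly. In discrete time the task is to find the Green function $P(X,t|X^0,0)$, the solution of the master equation
\begin{equation}
P(X,t+1)=\sum_{X'}T(X,X')P(X',t)
\end{equation}
that is concentrated on the configuration $X^0$ at $t=0$. For the continuous-time process on the infinite lattice, Sch\"utz \cite{Schutz} showed that the Green function is a determinant. Derbyshev, Poghosyan, Povolotsky and Priezzhev \cite{DPPP} found such a determinant for the generalized update. This rule, first considered by W\"olki \cite{Woelki}, includes the parallel and backward-sequential updates and also allows particles to attract each other. Multipoint distributions on the infinite lattice were derived later in \cite{KPS,DP,MR}.

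Less is known on finite lattices. On a ring, the Green function has been found in continuous time \cite{Pri,BL} and for the standard updates \cite{ring}. For the generalized update, the results on a ring concern the stationary state and the current at large times \cite{DPP,AB}. In the presence of reservoirs, Pfaffian formulas were obtained for the half-line \cite{GMRW} and, very recently, for the segment by Liao, Yang and Zhang \cite{LYZ}. Both works treat the ordinary TASEP in continuous time. In discrete time the stationary state of the open segment is known for the standard updates, see \cite{parallel} for the parallel one. Povolotsky, Pesheva and Bunzarova \cite{PPB} proposed boundary rules adapted to the generalized update and found the stationary state under one constraint on the boundary probabilities. To our knowledge, no Green function with two reservoirs is known for any of these discrete updates.

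In this paper we solve the master equation with the generalized update in both finite geometries. On the ring we treat the model of \cite{DPPP} itself, and our formula (\ref{ring}) reduces to theirs when the ring is long. On the segment we use the rules of \cite{PPB}, applied alternately to particles and to holes. The answer, Eq.~(\ref{open}), is our main result. It has two bulk and two boundary parameters. For the parallel update the alternation changes nothing, so the standard open model is included. The process of \cite{LYZ} is the limit in which both bulk parameters vanish.

Specifically, we join the segment to its particle-hole mirror image and obtain a ring. Configurations of the segment then correspond to pure spinors, whose scalar products are square roots of ring determinants. Several ingredients have earlier sources. Alternating sweeps are typical of Sklyanin's double-row transfer matrices \cite{Skl,CMRV}. The passage from a determinant with a reflection symmetry to its square root is familiar from neutral fermions \cite{DJKM}. Sums over windings appear in \cite{Pri}, and the integral over the constant in the Bethe equation appears in \cite{BL,LYZ}. Our Bethe equation of degree $2L+4$ deforms that of \cite{CN,LYZ}.

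Section II defines the models and the functions from which the solution is built. Section III derives the Green functions, first on the ring and then on the segment. Appendix A proves the identities at the boundaries, and Appendix B proves the orthogonality relation.

\section{Definitions}

A cluster is a maximal run of occupied sites. In one sweep, the front particle of every cluster jumps one site to the right with probability $p$. Each further particle follows with probability $\mu$ if its predecessor has jumped, and stays otherwise. In the notation of \cite{DPPP}, $\mu=(1+\nu)p$. We take $0<p<1$, $0\le\mu<1$ and put
\begin{equation}
q=1-p,\qquad \lambda=\frac{1-p}{1-\mu},\qquad s=\lambda^{-1/2},\qquad c=qs,
\end{equation}
so that $cs=1-\mu$.

On a ring of $L$ sites with $0<N<L$ particles, a time step is one sweep. We keep track of windings by using integer coordinates $x_1<\dots<x_N<x_1+L$. The number of neighboring pairs of particles on the ring is $N_p(X)$.

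On a segment of $L\ge2$ sites a configuration is $\eta\in\{0,1\}^L$. The reservoirs are described by two numbers $r_1,r_2<c$, through
\begin{equation}
\alpha=\frac{ps}{s-r_1},\qquad \tilde\alpha=\frac{\mu}{1-r_1s},\qquad \beta=\frac{p}{1-r_2c}.
\label{rates}
\end{equation}
During a sweep, a particle at site $L$ leaves with probability $\beta$, and the rest of its cluster follows as in the bulk. At the end of the sweep a particle enters site 1 with probability $\alpha$ if this site was empty before the sweep, and with probability $\tilde\alpha$ if it has just been vacated. Eliminating $r_1$ gives $\tilde\alpha=\alpha\mu q/[\alpha(\mu-p)+p(1-\mu)]$, which is the rule of \cite{PPB}.

A time step on the segment is this sweep followed by a sweep of the holes. The latter is the same rule, with $r_1$ and $r_2$ exchanged, applied to the conjugate configuration $\tilde\eta_x=1-\eta_{L+1-x}$. We write $J$ for the number of particles that have entered since time zero. For $\mu=0$ we have $c=1/s$ and the two sweeps coincide. Each is then one step of the open TASEP with parallel update and arbitrary $\alpha,\beta\in(0,1)$. For $\mu=p\to0$, with $2pt$ as the time variable, we get the continuous-time TASEP with boundary rates $1/(1-r_1)$ and $1/(1-r_2)$.

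The solution is built from rational functions of a variable $w$. With $y_i=1/r_i$, let
\begin{gather}
a=w-\frac1s,\quad b=1-\frac sw,\quad a_c=w-\frac1c,\quad b_c=1-\frac cw,\quad \varpi=\frac1w-\frac1{w-s},\notag\\
\Lambda=\frac{b_c}{b},\qquad \tilde\Lambda=\frac{a_c}{a},\qquad
\Phi_i=\frac{w^2-1}{(w-r_i)(w-y_i)},\qquad \Psi_i=\Phi_i\,a_cb_c .
\end{gather}
On the segment we assume that the twelve points $0,\infty,r_1^{\pm1},r_2^{\pm1},\pm1,s^{\pm1},c^{\pm1}$ are distinct. The probabilities are continuous in the parameters, so the excluded values are recovered as limits. The Bethe equation is $\Phi(w)=C$, where
\begin{equation}
\Phi=a^Nb^{L-N}\quad\text{(ring)},\qquad \Phi=\Phi_1\Psi_2\,(ab)^{L-1}\quad\text{(segment)}.
\end{equation}
Let $\cP$ be the set of poles of $\Phi$, including $\infty$, and $\cZ$ its set of zeros. For a rational function $f$ with poles only in $\cP\cup\cZ$, define
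\begin{equation}
\langle f\rangle=\sum_{y\in\cP}\Res_y f\,dw,\qquad
[f]=\sum_{k\in\mathbb Z}C^k\langle f\Phi^{-k}\rangle=-\sum_{w:\,\Phi(w)=C}\frac{f(w)\Phi(w)}{\Phi'(w)}.
\label{bracket}
\end{equation}
Since $\langle f\rangle$ is also minus the sum of the residues in $\cZ$, the sum over $k$ is finite. The last equality follows by summing the geometric series, near $\cP$ for $k\ge0$ and near $\cZ$ for $k<0$. Note that $[\Phi f]=C[f]$.

We encode a state $\pi$ of the system by a \emph{chain}, a periodic sequence of cells separated by vertices. Each cell has a factor $\varepsilon$, and each vertex carries a function. If $e$ is the function to the left of a cell, the function to its right is $e\varepsilon$. The product of the factors over a period is $\Phi$. A cell contributes the functions
\begin{equation}
f=\frac{u}{e\varepsilon},\qquad g=a\,e\,\bar u,
\label{fg}
\end{equation}
where $u$ and $\bar u$ run over the entries of the following table.
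\begin{center}
\begin{tabular}{l|c|c|c}
cell & $\ \varepsilon\ $ & $u$ & $\bar u$\\ \hline
particle $\mathsf P$ & $a$ & $1$ & $1$\\
hole $\mathsf H$ & $b$ & none & none\\
wall & $\Phi_i$ & $\ 1/(w-y_i)\ $ & $\ 1/(w-r_i)\ $\\
gate with occupation $n\in\{0,1\}$\ \ & $\Psi_i$ & $U_n(y_i)$ & $U_{1-n}(r_i)$
\end{tabular}
\end{center}
The gate contributes two functions of each kind, given by
\begin{gather}
U_0(y)=\Big(1,\ \frac1{w-y}\Big),\qquad
U_1(y)=\Big(\frac{w-s}{w-1/y},\ \frac1{w-y}+\frac{\delta(y)}w\Big),\notag\\
\delta(y)=\frac{sy-1}{(y-c)(y-1/c)}.
\label{U}
\end{gather}

On the ring, the cells of $\pi=(X,t)$ are its particles and holes, and the vertex function to the right of particle $i$ is $\Lambda^ta^ib^{x_i-i}$. Thus $g_i=1/f_i=\Lambda^ta^ib^{x_i-i}$ for $i=1,\dots,N$.

On the segment, one period of $\pi=(\eta,J,t)$ is
\begin{equation}
\text{wall }\Phi_1,\quad \eta_1,\dots,\eta_{L-1},\quad \text{gate }\Psi_2\text{ with occupation }\eta_L,\quad 1-\eta_{L-1},\dots,1-\eta_1,
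\label{period}
\end{equation}
where 1 stands for a particle and 0 for a hole. The vertex functions between the wall and the gate are
\begin{equation}
e_x=(\Lambda/\tilde\Lambda)^t\,(b/a)^J\,a^{n_x}b^{x-n_x},\qquad n_x=\eta_1+\dots+\eta_x,\qquad 0\le x<L.
\label{ex}
\end{equation}
The period (\ref{period}) supplies $K=L+2$ functions $f_j$ and as many $g_i$. For instance, a particle at $x<L$ gives $g=1/f=e_x$. A hole at $x<L$ gives, through its mirror particle, $g=1/f=\Psi_2(ab)^{L-x}e_{x-1}$.

In both geometries we define the matrix $\mathbf M(\pi',\pi)$ by
\begin{equation}
M_{ij}(\pi',\pi)=\big[\varpi\,g_i(\pi')f_j(\pi)\big].
\label{M}
\end{equation}
Its entries are Laurent polynomials in $C$.

\section{Solution}

We look for vectors $\psi_\pi$ that satisfy
\begin{equation}
\psi_\pi=\sum_{\pi'}T(\pi',\pi)\,\psi_{\pi'},
\label{step}
\end{equation}
where $\pi'$ runs over the states one time step later. After $t$ iterations the coefficients in (\ref{step}) are the values of the Green function. To extract them we use an orthogonality relation, proved in Appendix B. For two states at the same time, put $\Delta=\det\mathbf M(\pi',\pi)$ on the ring and $\Delta=C^{J'-J}\det\mathbf M(\pi',\pi)$ on the segment. \emph{If $\pi'\ne\pi$, then $\Delta$ vanishes, or contains only positive powers of $C$, or contains only negative powers. If $\pi'=\pi$, then $\Delta$ equals $\lambda^{-N_p(X)}$ on the ring, and on the segment it equals}
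\begin{equation}
Z(\eta)=s^{2N_e(\eta)-1}\Big(\frac{s-r_1}{1-r_1s}\Big)^{2\eta_1-1}r_2^{1-2\eta_L}\,\delta(r_2)\,\delta(y_2).
\label{Z}
\end{equation}
Here $N_e(\eta)$ is the number of $x<L$ with $\eta_x=\eta_{x+1}$.

Consider first one cluster of $k$ particles on the ring. Up to a common factor, its functions $f$ before the sweep are $b_ca^i$, $0\le i<k$. After a sweep in which $j$ particles jump, they are $a^i$ for $i<j$ and $ba^i$ for $j\le i<k$. Each of these sets spans a hyperplane in
\begin{equation}
E_0=\operatorname{span}\{w^{-1},1,\dots,w^{k-1}\}.
\label{E0}
\end{equation}
With $\sigma=1-sw=-sa$, the hyperplanes are the kernels of the functionals
\begin{equation}
\xi(f)=cf(c),\qquad \xi_j(f)=-\Big\langle\frac{sf}{(w-s)\sigma^j}\Big\rangle,
\label{xi}
\end{equation}
all of which equal 1 at $f=1/w$. Since $qs=c$ and $1/(w-c)=\mu/[(w-c)\sigma]-s/\sigma$, induction on $k$ gives
\[
\frac c{w-c}=\frac{qs}{w-s}+\sum_{j=1}^k\frac{p(1-\mu)\mu^{j-1}s}{(w-s)\sigma^j}-\frac{p\mu^kcs}{(w-c)(w-s)\sigma^k}.
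\]
Therefore, on functions with poles only in $\cP$,
\begin{equation}
\xi=q\xi_0+\sum_{j=1}^kp(1-\mu)\mu^{j-1}\xi_j+p\mu^k\rho,\qquad
\rho(f)=\Big\langle\frac{csf}{(w-c)(w-s)\sigma^k}\Big\rangle.
\label{cluster}
\end{equation}
On $E_0$ we have $\rho=\xi_k$, because both vanish on the polynomials and equal 1 at $1/w$. So the total coefficient of $\xi_j$ is the probability that exactly $j$ particles jump.

The $k$ functions of each set behave as $1,w,\dots,w^{k-1}$ at infinity. Their exterior product is therefore the contraction of $w^{-1}\wedge1\wedge\dots\wedge w^{k-1}$ with the corresponding functional. Multiplying the relations (\ref{cluster}) for all clusters, we see that $\psi_\pi=f_1\wedge\dots\wedge f_N$ satisfies (\ref{step}) on the ring. The constant term of $\det\mathbf M(\pi',\pi)$ is linear in $\psi_\pi$, and by orthogonality it picks out one coefficient.

To write the answer, set $z=1/b$ and $\gamma=1-1/\lambda$. Then $dz/z=\varpi\,dw$, and
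\[
F_n(x,t)=\oint_{\Gamma_{0,1}}\frac{dz}{2\pi iz}(q+pz)^t\Big(\frac{1-\gamma z}{1-1/z}\Big)^nz^{-x}
=s^n\big\langle\varpi\Lambda^ta^nb^{x-n}\big\rangle
\]
is the function of \cite{DPPP}, whose contour encloses only the poles $0$ and $1$. The powers of $s$ are removed by conjugating the matrix and rescaling $C$. The Green function on the ring is thus
\begin{equation}
P(X,t|X^0,0)=\lambda^{N_p(X)}\oint\frac{dC}{2\pi iC}\,
\det\Big(\sum_{k\in\mathbb Z}C^kF_{i-j-kN}(x_i-x_j^0-kL,t)\Big)_{i,j=1}^N .
\label{ring}
\end{equation}
For large $L$ the terms with $k>0$ have no poles in $\cP$, and those with $k<0$ have none in $\cZ$. Only $k=0$ survives, and we recover the result of \cite{DPPP}.

On the segment an exterior product would count every jump twice, once in each half of the period. We need its square root, which exists because of the mirror symmetry. Write $f^*(w)=f(1/w)$. Then $a^*\propto b$, $a_c^*\propto b_c$, $\Phi_i^*=-\Phi_i$ and $\Phi^*=\Phi$. Reflection of the chain (\ref{period}) in the wall takes a factor $\varepsilon$ to a multiple of $\varepsilon^*$, and a vertex function $e$ to a multiple of $1/(\Phi_1e^*)$. We call any chain with such a reflection symmetric. For use in Appendix A, we also allow a hole $\mathsf H_c$ with factor $b_c$, and its mirror particle $\mathsf P_c$ with factor $a_c$ and $u=1$.

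Let $V$ be the space of rational functions with poles in $\cP\cup\cZ$, taken modulo $\Phi-C$. Its dimension is $2K$, and it carries the symmetric form
\begin{equation}
B(f,h)=\big[fh^*/(w\Phi_1)\big].
\end{equation}
For a cell, let $U_\varepsilon$ be spanned by the functions $1/(w-y)$, where $y$ runs over the finite poles of $\varepsilon$, and by 1 if $\varepsilon$ has a pole at infinity. For $u\in U_\varepsilon$, the ratio $u/\varepsilon$ is regular on $\cP$ and is $O(1/w)$. We call $U_\varepsilon/(e\varepsilon)$ the space of the cell and $eU_\varepsilon$ its dual space.

Multiply a function from the space of one cell by a function from the dual space of another. The product has no poles in $\cZ$ if the second cell lies to the right, and no residues in $\cP$ if it lies to the left. Within one cell, $\langle u\bar u/\varepsilon\rangle$ is diagonal and nondegenerate in the above basis. Hence the cell spaces of one period give a basis of $V$ for every $C\ne0$.

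In a symmetric chain, the map $h\mapsto h^*/(w\Phi_1)$ sends the space of a cell to the dual space of its mirror cell, acting by $u\mapsto u^*/w$. So $B$ pairs the basis function with pole $y$ only with the basis function with pole $1/y$ in the mirror cell. We rescale one function of each pair by a power of $C$ to make $B$ constant. Doing this for one fixed chain identifies the spaces $V$ for all $C\ne0$, and functions become vectors with Laurent polynomial entries.

On a wall or a gate, $B$ is proportional to $\langle uv^*/(w\varepsilon)\rangle$. For a gate this equals $-1$ on the pair $1/w,\,1$ and $-y/[(y-c)(y-1/c)]$ on the pair $1/(w-y),\,1/(w-1/y)$. It follows that both pairs in (\ref{U}) span isotropic planes. Consequently $f_1,\dots,f_K$ span a Lagrangian subspace $\cL_\pi$, that is, an isotropic subspace of dimension $K$. So do the functions $h_i$ defined by $h_i^*/(w\Phi_1)=\varpi g_i$. Indeed, $u\mapsto u^*/w$ preserves isotropy, and the remaining common factor satisfies $(a\varpi)(a\varpi)^*=1$. In these terms $M_{ij}=B(f_j,h_i)$.

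We use the following facts about the spinors of a $2K$-dimensional complex space with a nondegenerate symmetric form \cite{Chev}.
\begin{itemize}
\item[(S1)] The spinors annihilated by a Lagrangian $\cL$ form a line, whose nonzero elements are the pure spinors of $\cL$. There is a quadratic map $\vol$ which sends them to nonzero elements of $\wedge^K\cL$. There is also a bilinear form such that $(\bar\psi|\psi)^2=\det B(f_j,h_i)$ for pure spinors with $\vol\psi=f_1\wedge\dots\wedge f_K$ and $\vol\bar\psi=h_1\wedge\dots\wedge h_K$.
\item[(S2)] The Lagrangians form two connected families. Two of them lie in the same family exactly when $K-\dim(\cL\cap\cL')$ is even.
\item[(S3)] Let $\chi$ be a pure spinor of $E$ and let $v\notin E$. The Clifford product $v\chi$ depends only on the functional $B(v,\cdot)|_E$, and does so linearly. It is a pure spinor of the unique Lagrangian, other than $E$, that contains the kernel of this functional.
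\end{itemize}
By clearing denominators and common factors, we can choose a pure spinor of $\cL_\pi$ that is a Laurent polynomial in $C$ without zeros at $C\ne0$. Its volume is then $f_1\wedge\dots\wedge f_K$ times a monomial. Hence every monomial multiple of $f_1\wedge\dots\wedge f_K$ is the volume of a nowhere vanishing Laurent polynomial in $\zeta=C^{1/2}$. The same holds for the $h_i$. In particular, $\det\mathbf M$ is the square of a Laurent polynomial in $\zeta$.

We fix the normalization and the sign of the spinor at $C\to+\infty$. In this limit $L$ roots $w_1,\dots,w_L$ of the Bethe equation tend to infinity, with $w_1\cdots w_L\sim\pm C$. Two roots $w_{L+1},w_{L+2}$ tend to $y_1,y_2$, and the others are the inverses of these $K$ roots. By (\ref{bracket}), the functions vanishing at all $w_k$ form a Lagrangian $\cL_\infty$. Pairing with its pure spinor gives a linear functional $\ell$, continuous in $C$, such that
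\begin{equation}
\ell(\psi)^2=\frac{\det\big(f_j(w_k)\big)_{j,k=1}^K}{\det\big(w_k^{-j}\big)_{j,k=1}^L}
\qquad\text{if }\ \vol\psi=f_1\wedge\dots\wedge f_K.
\label{ell}
\end{equation}

Take the period that starts at a vertex with function $e$. We define the $K$ \emph{coordinates} of $f$ to be the coefficients of $w^{-1},\dots,w^{-L}$ in the expansion of $ef$ at infinity, and the values of $ef$ at $y_1,y_2$. To a particle, or to the first function of a gate, we assign its leading coefficient at infinity, which is 1. To a wall, or to the second function of a gate, we assign its value at $y_i$, which is nonzero. Each $f_j$ vanishes in the coordinates assigned to earlier functions, so the matrix of coordinates is triangular.

Divided differences converge to Taylor coefficients. The right side of (\ref{ell}) is therefore asymptotic to the determinant of this triangular matrix divided by $\prod_ke(w_k)$, and so to a nonzero monomial in $C$. For every symmetric chain we can now define $\psi_\pi$ as the unique pure spinor of $\cL_\pi$ that is a nowhere vanishing Laurent polynomial in $\zeta$ and satisfies
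\begin{equation}
\ell(\psi_\pi)\to1\qquad(C\to+\infty).
\label{norm}
\end{equation}
For the period (\ref{period}) we have $e=e_0/\Phi_1$, and the calculation just described gives
\begin{equation}
\vol\psi_\pi=\pm A\,C^{-J-1}e_0(y_1)\,e_{L-1}(y_2)\ f_1\wedge\dots\wedge f_K,
\label{volume}
\end{equation}
where the constant $A$ does not depend on $\pi$.

In Appendix A we prove that these spinors satisfy (\ref{step}). Iterate that equation $t$ times, starting from $\pi^0=(\eta^0,0,0)$. Then pair it with the spinor whose volume is $C^{J+1}h_1\wedge\dots\wedge h_K$, where the $h_i$ belong to $\pi=(\eta,J,t)$, and take the constant term in $\zeta$. By (S1), (\ref{volume}) and orthogonality, only the term $\pi$ survives on the right side. One overall sign is undetermined, and it is fixed because probabilities are nonnegative. We arrive at the Green function of the open segment,
\begin{equation}
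P(\eta,J,t|\eta^0,0)=\left|\frac{e^0_{L-1}(y_2)}{Z(\eta)\,e_0(y_1)\,e_{L-1}(y_2)}\right|^{1/2}
\left|\oint\frac{d\zeta}{2\pi i\zeta}\,\zeta^J\sqrt{\det\mathbf M(\pi,\pi^0)}\,\Big|_{C=\zeta^2}\right| .
\label{open}
\end{equation}
Here $e_x$ and $e_x^0$ are the functions (\ref{ex}) of the final and initial states, and $\mathbf M$ is the matrix (\ref{M}) of order $L+2$. The square root is either of the two Laurent polynomials in $\zeta$ whose square is the determinant.

The formula is regular at $\mu=0$. For example, take $\mu=0$, $L=2$, $t=J=1$ and $\eta=\eta^0=(1,0)$. Then $C\det\mathbf M$ is a polynomial in $C$, and its constant term gives $P=p^3s^2/[(s-r_1)(s-r_2)]=p\alpha\beta$. This is the weight of the only possible history, $10\to01\to10$.

Equation (\ref{step}) also yields the statistics of the current at large times. Raising $J$ or $t$ by one multiplies all vertex functions by $b/a$ or $\Lambda/\tilde\Lambda$. By (\ref{ell})--(\ref{volume}), for large $C>0$ we have $\ell(\psi_{\eta,J,t})=\ell(\psi_{\eta,0,0})\exp(\theta J-\mathcal Et)$, where
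\begin{equation}
\exp(2\theta)=\left|\frac{\prod_{k=1}^K(a/b)(w_k)}{C\,(a/b)(y_1)\,(a/b)(y_2)}\right|,\qquad
\exp(2\mathcal E)=\frac{\prod_{k=1}^K(\Lambda/\tilde\Lambda)(w_k)}{(\Lambda/\tilde\Lambda)(y_1)\,(\Lambda/\tilde\Lambda)(y_2)} .
\label{current}
\end{equation}
All the numbers $\ell(\psi_{\eta,0,0})$ are close to 1. Applying $\ell$ to the iterated equation (\ref{step}) therefore gives $\lim_{t\to\infty}t^{-1}\ln\mathbb E\exp(\theta J)=\mathcal E$. Thus (\ref{current}) is a parametric form of the cumulant generating function of the current, the counterpart for our model of the formula of Lazarescu and Mallick \cite{LM}.

Two questions are left open. Our derivation uses the alternation of sweeps, so for $\mu>0$ it does not solve the segment with particle sweeps alone, as studied in \cite{PPB}. We have also not taken scaling limits of (\ref{ring}) and (\ref{open}), such as the limit found in continuous time in \cite{LYZ} or the jamming limit $\mu\to1$.

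\appendix

\section{Boundary identities}

We prove (\ref{step}) on the segment by moving the cell $\mathsf H_c$ through the lattice from right to left, one cluster at a time. Each move comes from a linear relation between functionals, so we first show that such relations carry over to spinors.

Take a symmetric chain containing $\mathsf H_c$, and express all functions in units in which the vertex function to the right of this cell is 1. The space of the cell is then spanned by $1/w$. In the Lagrangian of the chain, replace the function of the mirror cell $\mathsf P_c$ by $1/w$. The result $E$ is again Lagrangian.

Choose as \emph{local} cells the cluster $\mathsf P^k$ in front of which $\mathsf H_c$ stands, the cell $\mathsf H_c$ itself, and possibly the walls adjacent to these. Let $E_0$ be spanned by $1/w$ and the functions of the local cells, and $E_1$ by the other basis functions of $E$. Put $u=1/w$, unless the right wall is local. In that case its function is $W=(w-r_2)/(w^2-1)$, and we put $u=1/w-W$, so that $u(y_2)=0$.

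\emph{Let $\pi_j$ be symmetric chains with $\cL_{\pi_j}\supset E_1+\ker\phi_j$, where the $\phi_j$ are functionals on $E_0$, independent of $C$, with $\phi_j(u)=1$. Then every linear relation with constant coefficients among the $\phi_j$ holds among the $\psi_{\pi_j}$.}

To prove this, note that by (\ref{norm}) the Lagrangians of all symmetric chains are transversal to $\cL_\infty$ for large $C$. By (S2) they belong to one family, while $E$ belongs to the other. Moreover, $E\cap\cL_\infty$ contains a vector $u_C\ne0$. Extend $\phi_j$ by zero on $E_1$, write $\phi_j=B(v_j,\cdot)|_E$, and let $\chi$ be a nowhere vanishing Laurent polynomial pure spinor of $E$. By (S3), $\psi_{\pi_j}=\kappa_jv_j\chi$. Both $\psi_{\pi_j}$ and $v_j\chi$ are nowhere vanishing Laurent polynomials, so $\kappa_j$ is a monomial in $\zeta$.

If $B(v,u_C)=0$, then $u_C$ annihilates $v\chi$, and $\ell(v\chi)=0$ by (\ref{ell}). Hence $\ell(v_j\chi)$ is proportional to $\phi_j(u_C)$, with a factor independent of $j$. Start the period at the first local cell, and scale $u_C$ so that its coefficients in the basis of $E$ have norm 1. Since $u_C$ vanishes at all $w_k$, every limit point of $u_C$ as $C\to+\infty$ has all coordinates zero.

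The functions of $E_1$ vanish in the coordinates assigned to local cells. In $E_0$, only the multiples of $u$ do so. The $E_0$ component of the limit point is thus a multiple of $u$. It is nonzero, since otherwise triangularity would make the $E_1$ component vanish too. Therefore $\phi_j(u_C)/\phi_i(u_C)\to1$. By (\ref{norm}), $\kappa_j/\kappa_i\to1$, so the monomials $\kappa_j$ are all equal. The claim now follows from the linearity in (S3).

\emph{A cluster in the bulk.} Compare the chain containing $\mathsf H\,\mathsf P^k\mathsf H_c$ with the chains containing $\mathsf H_c\mathsf P^{k-j}\mathsf H\,\mathsf P^j$ in the same place, the mirror image being changed accordingly. The vertex functions outside these two pieces are the same. So is the function of the mirror image of the leftmost hole. Thus all the Lagrangians contain $E_1$. The space $E_0$ is (\ref{E0}), and the functionals are $\xi$ and $\xi_j$. By (\ref{cluster}), $\mathsf H_c$ passes through the cluster and updates it with the correct probabilities.

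\emph{The left boundary.} Let the cells $\mathsf P^k\mathsf H_c$, $k\ge0$, follow the wall $\Phi_1$, and write $r=r_1$, $y=y_1$. We make the wall local. Its function is $b_ca^k/(w-y)$, so $E_0$ is (\ref{E0}) enlarged by $1/(w-y)$, and the chain still has the functional $\xi$. In the chains after the move, the wall, site 1 and its mirror image are merged into a gate $\Psi_1$ with occupation $1-\eta_1$. There are three kinds of outcome.
\begin{itemize}
\item If $j<k$ particles jump, the local functions are $a^i$ for $i<j$, $ba^i$ for $j\le i<k$, and $ba^{k-1}/(w-y)$. They span $\ker\xi_j$.
\item If all $k$ particles jump and a new one enters, the local functions are $1,a,\dots,a^k$ and $a^k/(w-y)$. Their span contains the kernel of $\xi_+=\Res_0$.
\item If all $k$ particles jump and none enters, the local functions include $1,\dots,a^{k-1}$ and $a^k[1/(w-y)+\delta(y)/w]$. Let $\xi_-$ be the normalized functional with this kernel.
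\end{itemize}
The functionals $\xi_+,\xi_-,\xi_k,\rho$ vanish on polynomials of degree less than $k$ and equal 1 at $1/w$. On $\sigma(y)^k/(w-y)$ their values are, respectively,
\[
0,\qquad-\delta(y),\qquad-\frac s{y-s},\qquad\frac{cs}{(y-c)(y-s)}.
\]
From (\ref{rates}), $1-\alpha=(cy-1)/(sy-1)$ and $1-\tilde\alpha=s(cy-1)/(y-s)$. Comparing the values, we find
\begin{equation}
q\xi_k+p\rho=\alpha\xi_++(1-\alpha)\xi_-,\qquad
(1-\mu)\xi_k+\mu\rho=\tilde\alpha\xi_++(1-\tilde\alpha)\xi_- .
\end{equation}
Insert the first relation into (\ref{cluster}) for $k=0$, and the second for $k\ge1$. The result is the injection rule of Section II.

\emph{The right boundary.} Now write $r=r_2$, $y=y_2$. If $\eta_L=0$, the functions of the gate span the same plane as those of the three cells $\mathsf H_c$, wall $\Phi_2$, $\mathsf P_c$. The sweep can then start at once.

Let $\eta_L=1$, with $k$ further particles in the last cluster. Form $E$ from the chain in which the gate is replaced by these three cells, and make the right wall local. Then $E_0=E_0'+\mathbb CW$. Here $E_0'$ is the bulk space if $k<L-1$, and the space of the left boundary if $k=L-1$. The outcomes in which a particle leaves are exactly the chains already obtained from $\mathsf P^k\mathsf H_c$. Their functionals are extended by zero on $W$, and still equal 1 at $u=1/w-W$.

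For the initial chain, write $U_1(y)=(u_1,u_2)$. A comparison of the residues and of the value at infinity gives
\[
(1-rc)\,\frac{u_1+(y-1/c)u_2}{\Phi_2a_c}=\frac{c(s-r)}w+\mu W .
\]
The initial Lagrangian contains this function and the kernel of $\xi$ in $E_0'$. Its normalized functional is therefore
\[
\phi_{\rm in}|_{E_0'}=\frac{\mu\,\xi}{1-rc},\qquad \phi_{\rm in}(W)=-\frac{c(s-r)}{1-rc}.
\]
If no particle leaves, the new chain has $k+1$ particles before the wall $\Phi_2$. Its Lagrangian contains the kernel of $\xi_0$ in $E_0'$, together with $b/a$ and $(b/a)W$. The combination $(b/a)(W-W(1/s))$ vanishes at $s$ and at infinity, and its only poles are simple poles at $0,\pm1$. Since $b/a=-s$ at both $w=\pm1$, it is a multiple of $W-sW(s)/w$. Hence
\[
\phi_{\rm stay}|_{E_0'}=\frac{(1-s^2)\,\xi_0}{1-rs},\qquad \phi_{\rm stay}(W)=-\frac{s(s-r)}{1-rs}.
\]
We have $1-\beta=q(1-rs)/(1-rc)$ and $q(1-s^2)=\mu-p$. It follows that
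\begin{equation}
\phi_{\rm in}=(1-\beta)\,\phi_{\rm stay}+\beta\Big(\xi_0+\frac\mu p(\xi-\xi_0)\Big).
\end{equation}
For $k\ge1$ the last bracket is the right side of (\ref{cluster}) with $q,p$ replaced by $1-\mu,\mu$. For $k=0$ it is $\xi_0$. This is the exit rule of Section II.

These moves together perform the sweep of the particles. They multiply each $e_x$, $1\le x<L$, by $\Lambda$, and also by $b/a$ if a particle has jumped from $x$ to $x+1$. Read from the wall $\Phi_2$ onwards, the new chain has the form (\ref{period}) for the conjugate configuration, with $r_1$ and $r_2$ exchanged. The same moves therefore perform the sweep of the holes. By the mirror symmetry, that sweep multiplies $e_x$ by $1/\tilde\Lambda$, and again by $b/a$ for a jump. The final chains are those of (\ref{period}) and (\ref{ex}) at time $t+1$, which proves (\ref{step}).

\section{Orthogonality}

We start with a bound on determinants. Let the rational functions $\hat f_j,\hat g_i$ and the differential $\vartheta\,dw$ be regular on $\cP$. Let $h$ have $m$ poles in $\cP$, counted with multiplicity. Then
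\begin{equation}
\det\big(C[\vartheta h\hat f_j\hat g_i]\big)=O(C^m),\qquad C\to\infty .
\label{bound}
\end{equation}
Indeed, let $\mathcal O$ be the ring of rational functions of $C$ that are regular at infinity. The rational functions of $w$ that are regular on $\cP$ form a free $\mathcal O$-module $\mathcal M$, with $C$ acting as $\Phi$. For large $C$, the sum over roots in (\ref{bracket}) gives
\[
C[\vartheta\hat f\hat g]=C\oint\frac{dw}{2\pi i}\,\frac{\vartheta\hat f\hat g}{1-\Phi/C},
\]
where the contour consists of small fixed circles around $\cP$. The first term of the geometric series integrates to zero, so this bilinear form on $\mathcal M$ takes values in $\mathcal O$. The quotient $(\mathcal M+h\mathcal M)/\mathcal M$ has dimension $m$. By the elementary divisor theorem, the exterior product of the $h\hat f_j$ is $C^m$ times an element of the exterior power of $\mathcal M$. This proves (\ref{bound}). Replacing $\Phi,C$ by their inverses gives $\det(C^{-1}[\vartheta h\hat f_j\hat g_i])=O(C^{-m})$ as $C\to0$, under the same assumptions with $\cZ$ in place of $\cP$.

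Now let $\pi,\pi'$ be states at the same time. Their vertex functions to the right of site $x$ satisfy $e'_x/e_x=(b/a)^d$ for an integer $d$. Here $x$ is arbitrary on the ring, and $0\le x<L$ on the segment. Let $\mathbf M_x$ be the matrix (\ref{M}) formed from the periods that start at this vertex. Moving a cell one period to the right divides its $f$ by $\Phi$ and multiplies its $g$ by $\Phi$. Counting the moved cells gives $\Delta=\pm C^d\det\mathbf M_x$.

Suppose that $d\le-1$. Take the $f_j$ from the period to the right of the vertex and the $g_i$ from the period to its left, so that $\mathbf M_x=(C[\varpi g_if_j])$. By (\ref{fg}), $\hat f_j=ae_xf_j$ and $\hat g_i=g_i/e'_x$ are regular on $\cP$. We apply (\ref{bound}) with $\vartheta=\varpi b^d$ and $h=a^{-d-1}$. It gives $\Delta=O(1/C)$ as $C\to\infty$.

Suppose that $d\ge1$. Take the $f_j$ from the left and the $g_i$ from the right, so that $\mathbf M_x=(C^{-1}[\varpi g_if_j])$. Now $\hat f_j=e_xf_j$ and $\hat g_i=g_i/(ae_x')$ are regular on $\cZ$. Since $\varpi b=-s/w^2$, we can take $\vartheta=-s/w^2$ and $h=(b/a)^{d-1}$. This gives $\Delta=O(C)$ as $C\to0$.

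It remains to treat the case in which $d=0$ for all $x$. The two chains then differ at most in the occupation of the gate. If the cell of $g$ lies to the left of the cell of $f$, the only residue in $\cP$ is at zero, and $\langle\varpi gf\rangle=(gf)(0)$. If it lies to the right, the only residue in $\cZ$ is at $s$, and $\langle\varpi gf\rangle=(gf)(s)$. Both vanish when a hole lies between the two cells. Thus $\Delta$ is a product over the runs of cells between holes, and it does not depend on $C$.

For a particle $n$ in such a run, $M_{nn}=1$, and $M_{ij}=M_{in}M_{nj}$ whenever $i$ and $j$ lie on opposite sides of $n$. Every wall and gate has a particle on one side and a hole on the other. Taking Schur complements with respect to the particles, we reduce the determinant of a run to a product of determinants for pairs of neighboring cells.

Two particles give $1-a(s)/a(0)=s^2=1/\lambda$. This completes the proof for the ring. For the wall with a particle on its right ($\eta_1=1$) or on its left ($\eta_1=0$) we get, respectively,
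\[
\begin{vmatrix}1/s&y_1\\ a(s)/(s-y_1)&1\end{vmatrix}=\frac{s-r_1}{1-r_1s},\qquad
\begin{vmatrix}1&r_1\\ a(s)/(s-r_1)&1/s\end{vmatrix}=\frac{1-r_1s}{s-r_1}.
\]

For the gate, write $r=r_2$, $y=y_2$ and $\kappa=\varpi a/\Psi_2$. Eliminating the neighboring particle leaves the $2\times2$ matrix
\[
G_{ij}=\langle\kappa\bar u_iu_j\rangle-
\begin{cases}(a\bar u_i)(s)\,(u_j/\Psi_2)(0),&\eta_{L-1}=1,\\ (\bar u_i/\Psi_2)(0)\,(au_j)(s),&\eta_{L-1}=0,\end{cases}
\]
where $(u_1,u_2)=U_{\eta_L}(y)$ and $(\bar u_1,\bar u_2)=U_{1-\eta'_L}(r)$. The differential $\kappa\,dw$ is regular on $\cP$ and has simple zeros at $r$ and $y$. We also have
\[
\kappa(0)=\frac1s,\qquad \frac1{\Psi_2}=-w+O(w^2),\qquad
\Res_v\frac{(w-s)\kappa}{(w-v)^2}=-\frac{\delta(v)}v\quad(v=r,y).
\]
In all cases $G_{11}=0$. If $\eta'_L=1$ and $\eta_L=0$, there are no residues and $G_{12}=0$. If $\eta'_L=0$ and $\eta_L=1$, the residues $-\delta(y)/y$ at $y$ and $\delta(y)/y$ at zero cancel, and again $G_{12}=0$. So $\Delta=0$ unless $\pi'=\pi$.

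For $\pi'=\pi$, put $\epsilon=1$ if $\eta_{L-1}=\eta_L$ and $\epsilon=-1$ otherwise. Then
\[
(G_{12},G_{21})=\begin{cases}\big(-r\delta(y),\ s^{\epsilon}\delta(r)\big),&\eta_L=0,\\
\big(s^{\epsilon}\delta(y),\ -\delta(r)/r\big),&\eta_L=1,\end{cases}
\]
and $\det G=s^\epsilon r^{1-2\eta_L}\delta(r)\delta(y)$. Finally, each equal pair $\eta_x=\eta_{x+1}$ with $x\le L-2$ produces one pair of neighboring particles in the period (\ref{period}), and hence one factor $s^2$. The product of all these factors is (\ref{Z}).

\end{document}
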